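\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SPEX}{\mathrm{SPEX}}

\title{The spectral cycle problem for every length and every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\ge\ell\ge5$, we determine the $n$-vertex graphs of maximum spectral radius that have no cycle of length $\ell$. Let $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one extra edge. Cioab\u{a}, Desai and Tait proved Nikiforov's conjecture that, for large $n$, these are the extremal graphs for $\{C_{2k+1},C_{2k+2}\}$ and for $C_{2k+2}$, respectively. We show that the first statement holds exactly when $n\ge 3k$, and that the second holds exactly when $n\ge3k+3$, apart from three small pairs $(k,n)$. In all other cases the extremal graph consists of cliques sharing a vertex.
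\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges an $n$-vertex graph can have if it has no subgraph in a given family $\mathcal C$. Its spectral version asks instead how large the spectral radius $\lambda(G)$ of the adjacency matrix can be. We write $\SPEX(n,\mathcal C)$ for the set of graphs attaining this maximum, and $T_2(n)$ for the balanced complete bipartite graph.

This paper concerns cycles. The problem is solved for $C_3$ and $C_4$ \cite{N07,ZW}. For longer cycles, let $S_{n,k}=K_k\vee\overline K_{n-k}$ and let $S_{n,k}^+$ be obtained from it by adding an edge. Nikiforov \cite{N10} made a two-part conjecture. It was verified for $k=2$ in \cite{YWZ,ZL}, for the weaker problem of forbidding all long cycles in \cite{GH}, and in full by Cioab\u{a}, Desai and Tait.

\begin{theorem}[Cioab\u{a}, Desai and Tait \cite{CDT}]\label{cdt}
If $k\ge2$ and $n$ is large in terms of $k$, then $\SPEX(n,C_{2k+2})=\{S_{n,k}^+\}$ and $\SPEX(n,\{C_{2k+1},C_{2k+2}\})=\{S_{n,k}\}$.
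\end{theorem}

Li and Ning \cite{LiN} asked how large $n$ has to be. The best answer so far is due to Kuang, Liu, Sun, Wang and Zeng \cite{K+}. They proved the first statement for $k\ge k_0$ and $n\ge Ck$, with unspecified constants $k_0$ and $C$, and extended it to the matrices $A_\alpha$, which we do not consider. For odd cycles, a line of work starting with \cite{N08} led to the theorem of Ning and Zhai \cite{NZ}: if $n$ is large and $\lambda(G)>\lambda(T_2(n))$, then $G$ contains $C_\ell$ for all $3\le \ell\le(\frac{3-\sqrt5}2-o(1))n$. Lengths $\ell\ge n-\Theta(\sqrt n)$ were treated in \cite{LiN}. Determining $\SPEX(n,C_\ell)$ for all $3\le\ell\le n$ is posed as an open problem by Liu and Ning \cite[Section 5]{LN}.

We solve this problem. Write $n-1=a(\ell-2)+j$ with $0\le j<\ell-2$, and let
\[F_{n,\ell}=K_1\vee(aK_{\ell-2}\cup K_j).\]
Our first two results give the exact range of Theorem \ref{cdt} and the extremal graphs outside it.

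\begin{theorem}\label{even}
Let $k\ge2$ and $n\ge2k+2$. If $n\ge3k+3$ and $(k,n)\notin\{(2,9),(2,10),(3,13)\}$, then $\SPEX(n,C_{2k+2})=\{S_{n,k}^+\}$. Otherwise $\SPEX(n,C_{2k+2})=\{F_{n,2k+2}\}$.
\end{theorem}

\begin{theorem}\label{pair}
Let $k\ge2$ and $n\ge2k+1$. Then $\SPEX(n,\{C_{2k+1},C_{2k+2}\})$ is $\{S_{n,k}\}$ if $n\ge3k$, and $\{F_{n,2k+1}\}$ if $n<3k$.
\end{theorem}

The same proof settles odd cycles, and removes the error term from the theorem of Ning and Zhai.

\begin{theorem}\label{odd}
Let $k\ge2$ and $n\ge2k+1$. If $n<3k$, then $\SPEX(n,C_{2k+1})=\{F_{n,2k+1}\}$. If $n\ge3k$, then $\SPEX(n,C_{2k+1})$ consists of whichever of $S_{n,k}$ and $T_2(n)$ has the larger spectral radius (both, in case of a tie).
\end{theorem}

\begin{corollary}\label{consec}
Every $n$-vertex graph $G$ with $\lambda(G)>\lambda(T_2(n))$ contains $C_\ell$ for all $5\le\ell\le\frac{3-\sqrt5}2n+1$.
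\end{corollary}

\section{Organization and Notation}\label{notation}

Fix $n\ge\ell\ge5$ and put $k=\lfloor(\ell-1)/2\rfloor$. Let $\mathcal C=\{C_\ell\}$, or let $\ell$ be odd and $\mathcal C=\{C_\ell,C_{\ell+1}\}$. Put $F=F_{n,\ell}$. Put $S=S_{n,k}$ if $\ell$ is odd and $S=S^+_{n,k}$ if $\ell$ is even. Neither $F$ nor $S$ has a cycle of length at least $\ell$.

Let $G\in\SPEX(n,\mathcal C)$ and $\lambda=\lambda(G)$, so that $\lambda\ge\max\{\lambda(F),\lambda(S)\}$. Adding a bridge creates no cycle, so $G$ is connected. Let $x$ be its Perron vector, scaled to have largest entry $x_u=1$. Write $U=N(u)$ and $x(X)=\sum_{v\in X}x_v$. The \emph{order} of a path is its number of vertices, and a \emph{$U$-path} is a path with both ends in $U$. Thus $G-u$ has no $U$-path of order $\ell-1$.

Call $K\subseteq V(G)\setminus\{u\}$ \emph{dense} if $|K|\le\ell-2$ and $B=K\cup\{u\}$ induces a graph of minimum degree at least $k+1$. Its \emph{defect} is $s=\ell-2-|K|$, so
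\[|B|=\ell-1-s\ge k+2,\qquad 0\le s\le\ell-k-3\le k-1.\]
If $s=1$, let $Z(K)$ be the set of vertices outside $B$ with at least two neighbors in $B$. Otherwise let $Z(K)=\emptyset$. Put $K^+=K\cup Z(K)$.

Fix a family $\mathcal K$ of pairwise disjoint dense sets whose union is as large as possible. Let
\[U^*=U\cup\bigcup_{K\in\mathcal K}K^+,\]
and let $H$ be the spanning subgraph of $G-u$ formed by the edges that meet $U^*$. For a component of $H$ with vertex set $Q$, we write
\[m=|Q|,\qquad \sigma=x(Q\cap U),\qquad \Psi=km-(\lambda-k+1)\sigma,\]
and we let $J$ be $H[Q]$ together with $u$ and the edges from $u$ to $Q\cap U$. Every edge of $G$ that meets $Q\cap U^*$ lies in $J$. Summing over components gives $\sum\sigma=\lambda$ and $\sum m=n-1$. Hence some component is \emph{heavy}, meaning that
\[\sigma/m\ge\lambda/(n-1).\]

Let $\theta(t)=0$ if $\ell$ is odd, and $\theta(t)=2k/(t-1)$ if $\ell$ is even. We use the quantities
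\[\lambda_0=\ell-2,\quad \epsilon=\lambda-\lambda_0,\quad \theta=\theta(\lambda),\quad\tau=k(k-1)-\theta,\quad M=\frac{\lambda(\lambda-k+1)+\tau}{k},\quad\nu=\frac M\lambda .\]
Finally, suppose that the vertices of a graph outside a set $B$ are listed as $z_1,\dots,z_h$. The \emph{earlier neighbors} of $z_i$ are its neighbors in $B\cup\{z_1,\dots,z_{i-1}\}$, and their number $b_i$ is its \emph{back-degree}.

Section \ref{tools} collects the tools. Section \ref{structure} shows that a heavy component determines $G$, and Section \ref{proofs} deduces the theorems. Counting walks of length two from $u$ is the method of \cite{N10,CDT}, and weighted versions of it appear in \cite{K+}. We obtain exact results by first isolating the dense sets, and then ordering the remaining vertices by Kopylov's disintegration method \cite{Kop}.

\section{Lemmas from spectral and extremal graph theory}\label{tools}

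We begin with the two candidates. Let $\mu$ be the positive root of $\mu(\mu-\ell+3)=n-1$.

\begin{lemma}\label{radii}
For $t>k$, the sign of $t-\lambda(S)$ is that of $t(t-k+1)-k(n-k)-\theta(t)$. For $t>\ell-3$, the sign of $t-\lambda(F)$ is that of
\[t-\frac{a(\ell-2)}{t-\ell+3}-\frac{j}{t-j+1}.\]
Moreover, $\ell-2<\lambda(F)\le\mu$.
\end{lemma}

\begin{proof}
Both expressions increase with $t$. To see that they vanish at the spectral radius, give the dominating vertices weight $1$ and solve the eigenvalue equations for the other vertices. The last claim holds because $F$ is connected and properly contains $K_{\ell-1}$, and because $j\le\ell-2$.
\end{proof}

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(a)] We have $\lambda(S)>\mu$ if $\ell$ is odd and $n\ge3k+1$, or if $\ell$ is even and $n\ge\max\{4k+2,13\}$.
\item[(b)] We have $\lambda(S)>\lambda(F)$ if $\ell$ is odd and $n\ge3k$, or if $\ell$ is even, $n\ge3k+3$ and $(k,n)\notin\{(2,9),(2,10),(3,13)\}$. Otherwise $\lambda(S)<\lambda(F)$.
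\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $t=\lambda(S)\le\mu$, so $t(t-\ell+3)\le n-1$. Subtracting this from the equation for $\lambda(S)$ gives
\[(\ell-k-2)t\ge(k-1)(n-1-k)+\theta(t).\]
If $\ell$ is odd, then $t\ge n-1-k\ge2k$, so $t(t-2k+2)\ge2(n-1-k)>n-1$, a contradiction. If $\ell$ is even, then
\[t(t-2k+1)\le n-1\le k+\frac{kt-\theta(t)}{k-1}.\]
For $k\ge4$, the second inequality gives $t>3k-2-1/k>2k+1$ and then $n-1<2t$, contradicting the first. For $k=3$ we get $t<7$, so $\theta(t)>1$ and $n-1<13$. For $k=2$ we get $t<5.4$, so $\theta(t)>0.9$ and $n-1<12$. Both contradict the hypothesis.

(b) We use Lemma \ref{radii} throughout. Let $\ell$ be odd. If $n<3k$, then $\lambda(S)\le2k-1<\lambda(F)$. If $n=3k$, then $\lambda(F)<2k-\frac23<\lambda(S)$. For larger $n$, apply (a).

Let $\ell$ be even. If $n\le3k+1$, then $\lambda(S)<2k<\lambda(F)$. If $n=3k+2$, put $\delta=1/(2k+1)$. Then
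\[\frac{2k}{1+\delta}+\frac{k+1}{k+\delta}>2k(1-\delta)+1=2k+\delta\qquad\text{and}\qquad\delta(3k+1)>\frac{2k}{2k-1},\]
so $\lambda(S)<2k+\delta<\lambda(F)$.

Next let $k\ge4$ and $n=3k+2+i$ with $1\le i\le k-1$. Put $t=2k+2i/7$. Since $\frac27(3k+1+2i/7)\le k$, we have $t<\lambda(S)$. The function
\[f(i)=\frac{2k}{1+2i/7}+\frac{k+1+i}{k-5i/7}-2k-\frac{2i}7\]
is convex on $[1,k-1]$. Its end values $\frac{7(k+2)}{7k-5}-\frac{4k}9-\frac27$ and $\frac{28k}{2k+5}-\frac{16k-2}7$ are negative. Hence $\lambda(F)<t$.

By (a), six pairs remain. For each, the value $t$ below lies strictly between $\lambda(F)$ and $\lambda(S)$.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
(k,n)&(2,9)&(2,10)&(2,11)&(2,12)&(3,12)&(3,13)\\\hline
t&4.5&4.75&4.89&5.1&6.395&6.7\\
\text{larger radius}&F&F&S&S&S&F
\end{array}
\end{equation}
\end{proof}

By Lemma \ref{radii}, we have $\epsilon>0$, $0\le\theta<2$ and $\tau>0$. Also $n-1\le M$, with equality only if $\lambda=\lambda(S)$. Put $q=k-1$ if $\ell$ is odd and $q=k+1$ if $\ell$ is even, and let $\nu_0=1+q/\lambda_0\le\frac74$. From $kM\le\lambda(\lambda-k+1)+k(k-1)$ we obtain
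\begin{equation}\label{Mbounds}
\nu<\frac\lambda k,\qquad \nu\le\nu_0+\frac\epsilon k<2+\epsilon,\qquad M\le\lambda_0+q+\frac{\epsilon(3k+1+\epsilon)}k .
\end{equation}

We will use the following classical results. For (a) and (b), see also \cite[Theorems 2.4 and 2.8]{FKV}. A linear forest is a disjoint union of paths, and $d_P(y)$ is the number of neighbors of $y$ on $P$.

\begin{lemma}\label{classical}
Let $X$ be a graph with $b\ge3$ vertices and minimum degree $\delta$.
\begin{enumerate}
\item[(a)] \textup{(P\'osa, Kopylov \cite{Posa,Kop})} If $X$ is $2$-connected and $P$ is a path with ends $y,z$, then $X$ has a cycle of length at least $\min\{|V(P)|,d_P(y)+d_P(z)\}$.
\item[(b)] \textup{(P\'osa \cite{Posa})} If $\delta\ge(b+t)/2$, then every linear forest in $X$ with $t$ edges lies on a Hamilton cycle.
\item[(c)] \textup{(Williamson \cite{W})} If $\delta\ge(b+2)/2$, then any two vertices are joined by paths of all orders $3,\dots,b$.
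\item[(d)] \textup{(Faudree and Schelp \cite{FS})} If $b\ge5$ and $\delta\ge(b+1)/2$, then any two vertices are joined by paths of all orders $5,\dots,b$.
\item[(e)] \textup{(Bondy and Chv\'atal \cite{BC})} Form the closure of $X$ by repeatedly joining nonadjacent vertices whose degrees sum to at least $b$. If the closure is complete, then $X$ is Hamiltonian.
\end{enumerate}
\end{lemma}

The next lemma is contained in Kopylov's proof in \cite{Kop}. We include the argument.

\begin{lemma}\label{kopylov}
Let $X$ be a $2$-connected graph with no cycle of length at least $\ell$, and let $B$ induce a subgraph of minimum degree at least $k+1$. Then there is a set $B^*\supseteq B$ with $|B^*|\le\ell-1$ such that the vertices outside $B^*$ can be listed with all back-degrees at most $\ell-|B^*|$.
\end{lemma}

\begin{proof}
If $X$ has fewer than $\ell$ vertices, take $B^*=V(X)$. Otherwise we may assume that adding any edge to $X$ creates a cycle of length at least $\ell$. Let $B^*\supseteq B$ be the largest set inducing minimum degree at least $k+1$.

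Suppose that $D\supseteq B^*$ contains nonadjacent vertices $y\in B^*$ and $z\in D$. Choose such a pair, and a path $P$ joining them, with $P$ as long as possible. Then $P$ has order at least $\ell$. A neighbor of $y$ in $B^*\setminus V(P)$ would be nonadjacent to $z$, since there is no long cycle, and so would give a longer choice of $P$. The same applies to a neighbor of $z$ in $D\setminus V(P)$. By Lemma \ref{classical}(a),
\begin{equation}\label{kopineq}
|N(y)\cap B^*|+|N(z)\cap D|<\ell .
\end{equation}
Since $2k+2\ge\ell$, the case $D=B^*$ shows that $B^*$ is a clique, and so $|B^*|\le\ell-1$. By maximality, no other vertex is adjacent to all of $B^*$. So for every $D\supsetneq B^*$, inequality \eqref{kopineq} gives a vertex $z\in D\setminus B^*$ with at most $\ell-|B^*|$ neighbors in $D$. Delete such vertices one at a time, starting from $D=V(X)$, and reverse the order.
\end{proof}

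For even $\ell$, the following lemma was proved in \cite[Section 2.2]{K+} using a theorem of Voss and Zuluaga. We give a direct proof that covers both parities.

\begin{lemma}\label{paths}
Let $X$ be a connected graph with at least $\ell-1$ vertices, partitioned into a set $U$ and an independent set $W$. Suppose that all degrees are at least $k$ in $U$ and at least $k+1$ in $W$. If $U$ is independent, then $X$ has a $U$-path of order $2k+1$. Otherwise $X$ has a $U$-path of order $\ell-1$.
\end{lemma}

\begin{proof}
If $U$ is independent, build the path greedily. So assume that there is a \emph{$U$-edge}, that is, an edge inside $U$. Put $p=\ell-1\in\{2k,2k+1\}$ and suppose that there is no $U$-path of order $p$. Then no cycle of length $p$ contains a $U$-edge. Note that a cycle with more than half of its vertices in $U$ contains a $U$-edge. Recall also Ore's observation that if the ends $y,z$ of a path $P$ satisfy $d_P(y)+d_P(z)\ge|V(P)|\ge 3$, then some cycle has vertex set $V(P)$.

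Let $P$ be a longest path containing a $U$-edge, and suppose that its order is less than $p$. Its ends have all their neighbors on $P$, so some cycle has vertex set $V(P)$. More than half of these vertices lie in $U$: either both ends do, or one end has $k+1$ neighbors in $U$. So the cycle contains a $U$-edge. As $X$ is connected, we obtain a longer path containing that edge, a contradiction.

We may therefore choose a path $P=v_1\dots v_p$ with a $U$-edge $v_iv_{i+1}$, where $i$ is as small as possible. All neighbors of $v_p$ lie on $P$. Indeed, a further neighbor $v_{p+1}$ would give the path $v_2\dots v_{p+1}$. This contradicts the choice of $i$ if $i\ge2$. If $i=1$, it is a $U$-path, because $v_p\in W$.

Suppose that $v_1\in U$, so $v_p\in W$. For each neighbor $v_j$ of $v_p$, the path $v_1\dots v_jv_p\dots v_{j+1}$ shows that $v_{j+1}\in W$. This gives $k+1$ vertices of $W$ among $v_2,\dots,v_p$, which is impossible. Hence $v_1\in W$. If all neighbors of $v_1$ were on $P$, then Ore's observation would give a cycle of length $p$ with at least $k+1$ vertices in $U$. So $v_1$ has a neighbor $v_0\in U$ off $P$.

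The vertex $v_p$ is not adjacent to $v_1$, since $P$ contains a $U$-edge. For each of its neighbors $v_j$ with $2\le j\le p-2$, the path $v_0\dots v_jv_p\dots v_{j+2}$ has order $p$, so $v_{j+2}\in W$. This gives $d(v_p)-1$ vertices of $W$ among $v_4,\dots,v_p$. That is possible only if $v_p\in U$, $p=2k+1$, and these vertices are $v_4,v_6,\dots,v_{2k}$. In particular, $v_2v_3\dots v_pv_2$ is a cycle with exactly $k+1$ vertices in $U$. If $v_{2k}$ has a neighbor $z$ off this cycle, then $zv_{2k}v_{2k+1}v_2\dots v_{2k-1}$ is a $U$-path of order $p$. Otherwise $v_{2k}$ is adjacent to $v_2$, and $v_0v_1v_2v_{2k}v_{2k-1}\dots v_3$ is one.
\end{proof}

Our last tool recognizes the graph $S$.

\begin{lemma}\label{rigid}
Let $X$ be a $C_\ell$-free graph whose vertices form a clique $B$ of order $\ell-k$ and a list $z_1,\dots,z_h$, where $h\ge k$ and all $b_i\le k$. Put $\Delta=\sum(k-b_i)$. Suppose that $\ell$ is odd and $\Delta=0$, or that $k\ge3$ and $\Delta\le1$. Then some $k$-set $T\subset B$ contains all neighbors of all the $z_i$.
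\end{lemma}

\begin{proof}
Call $z_i$ \emph{regular} if $b_i=k$, and \emph{exceptional} otherwise. Let $D=\{z_1,\dots,z_k\}$. The graph $X[B\cup D]$ has $\ell$ vertices and is not Hamiltonian, so its closure $Y$ is not complete.

Suppose that a vertex of $D$ has degree at least $k+1$ in $Y$. Then it is joined in $Y$ to all of $B$. So the vertices of $B$ have degree at least $\ell-k$ and are joined to all regular vertices of $D$. If $D$ has an exceptional vertex, then it has at least two regular ones, so $B$ is joined to the exceptional vertex too. Now all degrees are at least $\ell-k\ge\ell/2$, and $Y$ is complete. Hence all vertices of $D$ have degree at most $k$ in $Y$.

Let $T$ be the set of vertices of $B$ with an $X$-neighbor in $D$. They have degree at least $\ell-k$, so they are joined in $Y$ to every regular vertex of $D$. Thus $|T|\le k$. If $|T|<k$, then $z_1$ is exceptional, and each of $z_2,z_3$ has an earlier neighbor in $D$. This forces one of $z_1,z_2$ to have degree at least $k+1$. So $|T|=k$, and consequently $D$ is independent.

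Suppose that some $z_i$ has an earlier neighbor $y\notin T$, and take the least such $i$. Then $i>k$. Let $y'$ be another earlier neighbor of $z_i$. Call $B\setminus T$ and the singletons $\{z_1\},\dots,\{z_{i-1}\}$ \emph{pieces}. Each piece is completely joined to the clique $T$, except that the exceptional vertex misses one vertex of $T$.

We find a path of order $\ell-1$ from $y$ to $y'$ through all of $T$ and $k$ pieces. We include the piece $B\setminus T$ if $\ell$ is even, and we use the exceptional vertex only if it is $y$ or $y'$. If $y'\in T$, alternate between pieces and vertices of $T$. If $y$ and $y'$ lie in different pieces, do the same, but once use two consecutive vertices of $T$. If $\{y,y'\}=B\setminus T$, go from $y$ to $y'$ alternating between $T$ and $k-1$ regular vertices. An exceptional end has at least two neighbors in $T$, so it causes no difficulty. With $z_i$, this path forms a $C_\ell$, a contradiction.
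\end{proof}

\section{Structural results for extremal graphs}\label{structure}

Let $K$ be a dense set of defect $s$, and let $B=K\cup\{u\}$. An \emph{ear} of $B$ is a path in $G$ with distinct ends in $B$ and a nonempty interior outside $B$. Its \emph{size} is its number of interior vertices. An \emph{ear system} is a set of ears with disjoint interiors whose pairs of ends are distinct and form a linear forest on $B$. Its size is the sum of the sizes of its ears.

\begin{lemma}\label{ears}
\begin{enumerate}
\item[(a)] Any two vertices of $B$ have a common neighbor in $B$. If $s\ge1$, they are joined in $G[B]$ by paths of all orders $3,\dots,|B|$.
\item[(b)] No ear has size $s+1$, $s+2$ or $s+3$. If $s=1$ and $\ell\ge8$, no ear has size $5$.
\item[(c)] An ear system in which every ear has size at most $s$ has size at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $|B|\le2k+1$. The second is Lemma \ref{classical}(c), since $|B|\le2k$ when $s\ge1$.

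(b) An ear of size $p$ and a path of order $\ell-p$ in $G[B]$ with the same ends form a $C_\ell$. So the second claim follows from (a). For the first, we need paths of orders $|B|$, $|B|-1$ and $|B|-2$ between any two vertices. They exist if $B$ is a clique. Otherwise $|B|\ge5$, and they are given by Lemma \ref{classical}(c) if $|B|\le2k$, and by Lemma \ref{classical}(d) if $|B|=2k+1\ge7$. If $|B|=2k+1=5$, then $G[B]$ contains the wheel $K_1\vee C_4$, which has these paths.

(c) Take a minimal counterexample, with $t\ge2$ ears and size $s+1+j$, where $j\ge0$. Let $e\le s$ be the size of its smallest ear. Minimality gives $j\le e-1$ and $(t-1)e\le s$, so $j+t\le e+s/e\le s+1$. If $j\ge1$, then $e\ge2$ and $j+2t\le e+1+2s/e\le s+3\le|B|$. So we can delete from $B$ exactly $j$ vertices that are not ends of the ears. The remaining set $B'$ induces minimum degree at least $k+1-j\ge(|B'|+t)/2$. Regard the ears as edges on $B'$ and apply Lemma \ref{classical}(b). This gives a cycle of length $|B'|+s+1+j=\ell$ in $G$, a contradiction.
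\end{proof}

Each $K\in\mathcal K$ induces a connected graph, so $K^+$ lies in one component of $H$.

\begin{lemma}\label{separate}
No component $Q$ contains two members of $\mathcal K$. Hence $Q\cap U^*\subseteq K^+\cup U$ if $Q$ contains $K\in\mathcal K$, and $Q\cap U^*\subseteq U$ if $Q$ contains no member.
\end{lemma}

\begin{proof}
Otherwise let $yp_1\dots p_hy'$ be a shortest path in $H$ joining two members $K\ni y$ and $K'\ni y'$, with defects $s\le s'$. Put $B=K\cup\{u\}$ and $B'=K'\cup\{u\}$. No $p_i$ lies in a member of $\mathcal K$.

Suppose that $h\le s+1$. By Lemma \ref{ears}(a), we can continue from $y'$ to $u$ along a path in $G[B']$ with $\max\{2,s+1-h\}$ vertices in $K'$. This gives an ear of $B$ of size between $s+1$ and $s+3$, contrary to Lemma \ref{ears}(b).

So $h\ge s+2$. Neither $p_{s+1}$ nor $p_{s+2}$ lies in $U$, again by Lemma \ref{ears}(b), but one of them lies in $U^*$. By minimality of the path, a vertex $p_i$ can lie in $U^*\setminus U$ only if $i=1$ and $p_1\in Z(K)$, or $i=h$ and $p_h\in Z(K')$. Since $Z(K)=\emptyset$ when $s=0$, we get $h=s+2$ and $p_h\in Z(K')$. Thus $s'=1$ and $s\le1$.

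If $s=0$, continue from $y$ to $u$ through a common neighbor in $K$. This gives an ear of $B'$ of size $4$. If $s=1$ and $y'\in U$, we get an ear of $B$ of size $4$. If $s=1$ and $y'\notin U$, then $B'$ is not a clique, so $\ell-2=|B'|\ge k+3$ and $\ell\ge8$. Continuing from $y'$ to $u$ through a common neighbor gives an ear of $B$ of size $5$. Each case contradicts Lemma \ref{ears}(b).
\end{proof}

We next record a lower bound on $\sigma$ for heavy components, and our main upper bound.

\begin{lemma}\label{heavy}
If $Q$ is heavy, then $\nu\sigma\ge m$ and $\Psi\le\tau m/M$. If also $\Psi\ge\tau$, then $\Psi=\tau$, $m=n-1$ and $\lambda=\lambda(S)$.
\end{lemma}

\begin{proof}
Use $m\le n-1\le M$ and $\sigma\ge\lambda m/M$, together with $kM-\lambda(\lambda-k+1)=\tau>0$.
\end{proof}

\begin{lemma}\label{count}
Let $K\subseteq Q\cap U^*\subseteq K\cup U$, where $r=|K|$ satisfies $k\le r\le\ell-2$. Suppose that the vertices of $J$ outside $K\cup\{u\}$ are listed with back-degrees $b_i\le k$. Then for $1\le\rho\le r-k+1$,
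\[(\lambda-r+\rho)\sigma\le r+(\rho-1)x(K)+\sum_i b_i .\]
If equality holds, then $K\cup\{u\}$ is a clique.
\end{lemma}

\begin{proof}
We have $\lambda x(Q\cap U^*)=\sum_{v\in Q\cap U^*}\sum_{z\sim v}x_z$, and we split this sum over the edges of $J$. The edges inside $K\cup\{u\}$ contribute at most $r+(r-1)x(K)$, with equality only for a clique. Now consider the edges from $z_i$ to its earlier neighbors. If $z_i\notin U^*$, they contribute $b_ix_{z_i}\le b_i$. If $z_i\in U^*$, then one of them is $z_iu$, which contributes $1$, and each other one contributes at most $1+x_{z_i}$. Their total is then at most $b_i+(r-\rho)x_{z_i}$, because $r-\rho\ge k-1$. Subtract $(r-\rho)x(Q\cap U^*)$ from both sides and use $\sigma\le x(Q\cap U^*)$.
\end{proof}

We now go through the possible components, starting with those that contain no member of $\mathcal K$.

\begin{lemma}\label{sparse}
Suppose that $Q$ contains no member of $\mathcal K$. Then $\lambda\sigma\le|Q\cap U|\,m$. If $\ell$ is even and $|Q\cap U|\ge k$, then $\Psi\ge k(k-1)$. If $Q$ is heavy, then $\ell$ is odd, and either $G\cong S$, or $\mathcal C=\{C_\ell\}$ and $G\cong T_2(n)$.
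\end{lemma}

\begin{proof}
Each vertex of $Q\cap U$ has degree at most $m$ in $G$, which gives the first claim. If $|Q\cap U|<k$, it follows from \eqref{Mbounds} that $\nu\sigma<m$, so $Q$ is not heavy. Assume that $|Q\cap U|\ge k$. The set $W=Q\setminus U$ is independent in $H$. From $H[Q]$, repeatedly delete a vertex of $U$ of degree at most $k-1$ or a vertex of $W$ of degree at most $k$.

\emph{Case 1: every vertex is deleted.} Stop instead when the set $K$ of remaining vertices of $U$ has size $k$, and then delete what remains of $W$. Reversing the order lists $Q\setminus K$ with back-degrees at most $k$ in $J$. Lemma \ref{count} with $\rho=1$ gives $(\lambda-k+1)\sigma\le k+k(m-k)$, that is, $\Psi\ge k(k-1)$. Suppose that $Q$ is heavy. By Lemma \ref{heavy}, $\ell$ is odd, $m=n-1$, $\lambda=\lambda(S)$ and equality holds. So $K\cup\{u\}$ is a clique and all back-degrees equal $k$. Lemma \ref{rigid} gives $J\cong S$, and $\lambda=\lambda(S)$ forces $G=J$.

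\emph{Case 2: some vertices survive.} Let $X$ be a component of the surviving graph. If $X$ had at most $\ell-2$ vertices, they would form a dense set that could be added to $\mathcal K$. So Lemma \ref{paths} applies. It shows that $U\cap V(X)$ is independent and that $G$ contains $C_{2k+2}$. Hence $\ell$ is odd and $\mathcal C=\{C_\ell\}$.

We claim that $Q\cap U$ is independent. If not, take a shortest path $v_1\dots v_j$ in $H[Q]$ with $j\ge2$, $v_1,v_2\in U$ and $v_j\in V(X)$. Only $v_j$ lies in $X$, and from $v_2$ onward the path alternates between $U$ and $W$. If $j<2k$, extend it greedily inside $X$ to order $2k$. In either case $v_1\dots v_{2k}$ is a $U$-path of order $\ell-1$, a contradiction.

With $a'=|Q\cap U|$, we now have $\lambda\sigma\le a'(m-a'+1)\le\lfloor(m+1)^2/4\rfloor$. The ratio $\lfloor(m+1)^2/4\rfloor/m$ equals $1$ for $m=1,2$ and increases strictly from then on. Also $\lambda^2\ge\lambda(T_2(n))^2=\lfloor n^2/4\rfloor$. So if $Q$ is heavy, then $m=n-1$ and equality holds throughout. Thus $J\cong T_2(n)$ and $G=J$.
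\end{proof}

\begin{lemma}\label{order}
Suppose that $Q$ contains $K\in\mathcal K$ of defect $s\ge2$, and let $B=K\cup\{u\}$. Then there are integers $c,s^*\ge0$ with $c+s^*=s$ and $m\ge|K|+c$, and a listing of $V(J)\setminus B$ in which the first $c$ back-degrees are at most $k$ and all others are at most $s^*+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{separate}, every edge of $J-B$ meets $U$. Suppose that an ear in $J$ has size greater than $s$, and follow it from an end other than $u$. Either its size is $s+1$, or its interior vertex number $s+1$ or $s+2$ lies in $U$. Both contradict Lemma \ref{ears}(b). By Lemma \ref{ears}(c), every ear system in $J$ has size at most $s$.

Let $X$ be obtained from $J$ by deleting its vertices of degree one, all of which lie outside $U^*$. Then $X-u$ is connected. So is $X-z$ for every $z\ne u$: the vertices of $U$ are adjacent to $u$, the graph $G[B]$ is $2$-connected, and every other vertex has two neighbors in $U\cup K$. Thus $X$ is $2$-connected.

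Suppose that $X$ has a cycle $C$ of length at least $\ell$, and let $t=|V(C)\cap B|$. If $t\le1$, take two disjoint paths from $B$ to $C$. With the longer arc of $C$ between their ends, they give an ear of size at least $\ell/2>s$. If $t\ge2$, then $B$ divides $C$ into $t$ edges and ears, and the ears have total size at least $\ell-|B|=s+1$. They cannot form an ear system, so all $t$ parts are ears. Omitting the smallest leaves an ear system. Hence $t-1\le s$, and the smallest ear has size at most $s/(t-1)$. It follows that $|V(C)|\le t+s+s/(t-1)\le2s+2<\ell$, a contradiction.

Apply Lemma \ref{kopylov} to $X$, and put $c=|B^*\setminus B|$ and $s^*=\ell-1-|B^*|$. By the choice of $\mathcal K$, every set $D$ with $B\subsetneq D\subseteq B^*$ has a vertex of degree at most $k$ in $G[D]$. Such a vertex is not in $B$. So $B^*\setminus B$ can be listed with back-degrees at most $k$. Follow it by the listing from Lemma \ref{kopylov}, and then by the vertices of degree one.
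\end{proof}

\begin{lemma}\label{large}
If a heavy component contains a member of $\mathcal K$ of defect $s\ge2$, then $G\cong S$.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{order}, and put $r=|K|=\lambda_0-s$. Note that $k\ge3$ and $s^*\le k-1$.

\emph{Case 1: $s^*\le k-2$.} We show that $Q$ is not heavy. Let $\rho=3$ if $\ell$ is even and $c=0$; in that case $k\ge4$ and $r\ge k+2$. Let $\rho=1$ otherwise. Lemma \ref{count} gives
\[(s+\epsilon+\rho)\sigma\le g(m),\qquad\text{where}\quad g(y)=\rho r+kc+(s^*+1)(y-r-c).\]
Since $g$ is affine and $r+c\le m\le M$, it suffices to prove
\begin{equation}\label{ends}
\nu g(y)<(s+\epsilon+\rho)y
\end{equation}
for $y=r+c$ and for $y=M$.

Let $y=r+c$. If $\rho=3$, then \eqref{ends} follows from $3\nu\le\frac{39}8+\frac{3\epsilon}4<5+\epsilon$. If $\rho=1$, then $c\le s$ gives $g(y)/y\le1+(k-1)s/\lambda_0<k$. By \eqref{Mbounds}, it is enough to have $\nu_0(1+(k-1)s/\lambda_0)\le s+1$. For even $\ell$ this reads $s(k+1)\ge2k$. For odd $\ell$ it follows from $\frac32(1+\frac s2)\le s+1$. Both hold because $s\ge2$.

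For $y=M$, inequality \eqref{ends} is equivalent to
\[kc+(s^*+1)(M-\lambda_0+s^*)<(s+\epsilon)(\lambda_0+\rho+\epsilon).\]
Insert the bound on $M$ from \eqref{Mbounds}. The terms involving $\epsilon$ satisfy the strict inequality, since
\[\frac{(s^*+1)(3k+1+\epsilon)}k<3s^*+4+\epsilon\le2k+s+\epsilon\le\lambda_0+\rho+s+\epsilon.\]
It remains to show that $kc+(s^*+1)(q+s^*)\le s(\lambda_0+\rho)$. If $c\ge1$, add the inequalities $kc+q\le c(\lambda_0+1)$ and $s^*(q+s^*+1)\le s^*(\lambda_0+1)$. If $c=0$, the claim reads $k-1\le s(k-s)$ for odd $\ell$, and $k+1\le s(k+1-s)$ for even $\ell$. Both hold for $2\le s\le k-2$.

\emph{Case 2: $s^*=k-1$.} Now $\ell$ is even, $s=k-1$, and $B$ is a clique of order $k+2$. Put $\Delta=\sum(k-b_i)$. Lemma \ref{count} with $\rho=2$ gives
\begin{equation}\label{psi}
\Psi\ge k(k-1)+\bigl(k-1-x(K)\bigr)+\Delta\ge k(k-1)-2+\Delta .
\end{equation}
By Lemma \ref{heavy}, $\Psi<k(k-1)m/M$. Hence $\Delta\le1$ and, as $k(k-1)\ge6$, also $m>2M/3$. Since $\lambda>2k$, we have $M>3k$. So $m>2k$, and Lemma \ref{rigid} applied to $J$ gives a $k$-set $T\subset B$ containing all $J$-neighbors of $Q\setminus K$. Moreover $\sigma\ge\lambda m/M>4k/3\ge|K|$. Thus $Q\setminus K$ meets $U$, and so $u\in T$.

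The two vertices of $B\setminus T$ have no neighbors in $G$ outside $B$. By their eigenvalue equations, their weights sum to at most $2k/(\lambda-1)=\theta$. So $x(K)\le k-1+\theta$, and \eqref{psi} gives $\Psi\ge\tau+\Delta$. By Lemma \ref{heavy}, we have $\Delta=0$, $m=n-1$ and $\lambda=\lambda(S)$. Hence $J\cong S$ and $G=J$.
\end{proof}

It remains to treat defects $0$ and $1$, where the component can be described completely.

\begin{lemma}\label{small}
Suppose that $Q$ contains $K\in\mathcal K$ of defect $s\le1$. Put $B=K\cup\{u\}$, $Z=Z(K)$ and $L=Q\setminus K^+$. Every vertex of $L$ lies outside $U^*$ and has exactly one neighbor in $K^+$. The set $Z$ is independent. If $|Z|\ge2$, then all vertices of $Z$ have the same set $T$ of neighbors in $B$, and $|T|=2$.
\end{lemma}

\begin{proof}
Recall that each vertex of $Z$ has two neighbors in $B$. Let $w\notin B\cup Z$ have a neighbor in $K^+$. A second neighbor in $B\cup Z$ would give an ear of size $1$ if $s=0$, and one of size $2$ or $3$ if $s=1$. So $w\notin U$, and $w\notin U^*$ by Lemma \ref{separate}. Any further neighbor of $w$ in $H$ would lie in $U\setminus K^+$, and would give an ear of size $2$ or $3$ ending at $u$. By Lemma \ref{ears}(b), this proves the claim about $L$.

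An edge inside $Z$ would give an ear of size $2$. Two vertices of $Z$ adjacent to different pairs of $B$ would give an ear system of size $2$, contrary to Lemma \ref{ears}(c).
\end{proof}

Call a component as in Lemma \ref{small} \emph{full} if $|K^+|=\ell-2$, that is, if $s=0$ or $|Z|=1$.

\begin{lemma}\label{notfull}
Let $Q$ be as in Lemma \ref{small} and not full. If $Q$ is heavy, then $G\cong S$. If $\ell=6$, then, whether or not $Q$ is heavy,
\[\sigma\le\frac3{\lambda-2}+(m-3)\Bigl(\frac1\lambda+\frac1{\lambda-2}\Bigr).\]
\end{lemma}

\begin{proof}
Here $s=1$ and $|Z|\ne1$. Put $T=\emptyset$ if $Z=\emptyset$. Let $p_1$ and $p_2$ count the vertices of $L$ with a neighbor in $K$ and in $Z$, respectively. Summing the eigenvalue equations over $K$ and over $Z$ gives
\[(2+\epsilon)x(K)\le|K|+p_1+|T\cap K|\,x(Z),\qquad\lambda x(Z)\le2|Z|+p_2.\]
If $u\notin T$, then $\sigma\le x(K)$. If $u\in T$, then $\sigma\le x(K)+x(Z)$ and $|T\cap K|=1$. Therefore
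\[\sigma\le\frac{|K|+p_1}{2+\epsilon}+\frac{2\kappa}\lambda(|Z|+p_2),\]
where $\kappa=1$ if $u\notin T$, and $\kappa=(3+\epsilon)/(2+\epsilon)<3/2$ if $u\in T$. This gives the bound for $\ell=6$. By \eqref{Mbounds}, it also gives $\nu\sigma<m$ whenever $2\kappa\le k$.

So if $Q$ is heavy, then $k=2$ and $u\in T$. Since $s=1$, we have $\ell=6$, and $B$ is a clique of order $4$. List $Z$ and then $L$. Lemma \ref{count} with $\rho=2$ gives $\Psi\ge3-x(K)+|L|$. The two vertices of $B\setminus T$ have total weight at most $(4+|L|)/(\lambda-1)$. Hence $\Psi\ge\tau+|L|\,(\lambda-2)/(\lambda-1)$. By Lemma \ref{heavy}, we have $L=\emptyset$, $m=n-1$ and $\lambda=\lambda(S)$. Thus $J\cong S$ and $G=J$.
\end{proof}

\begin{lemma}\label{full}
If some full component is heavy, then $G\cong F$.
\end{lemma}

\begin{proof}
For a full component, summing the eigenvalue equations over $K^+$ gives $\lambda x(K^+)\le|K^+|+(\ell-3)x(K^+)+|L|$. Therefore
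\begin{equation}\label{fullbound}
\sigma\le\min\Bigl\{\ell-2,\ \frac m{\lambda-\ell+3}\Bigr\}.
\end{equation}
Let $f\ge1$ be the number of full components.

Suppose first that $n-1\le(f+1)(\ell-2)$. In each full component, and for each $w\in L$, replace the edge from $w$ to $K^+$ by $wu$. The new graph $G'$ is a subgraph of $F$. Since $x_u$ is the largest entry of $x$, the Rayleigh quotient of $x$ has not decreased. So $\lambda(F)\ge\lambda(G')\ge\lambda\ge\lambda(F)$. Hence $G'\cong F$, and $x$ is an eigenvector of $G'$ for $\lambda$. The eigenvalue equation at $u$ shows that no edge was moved, so $G\cong F$.

Suppose now that $n-1>(f+1)(\ell-2)$, so $n\ge2\ell-2$. Applying \eqref{fullbound} to a heavy full component gives $\lambda(\lambda-\ell+3)\le n-1$. Thus $\lambda(S)\le\lambda\le\mu$. By Lemma \ref{compare}(a), we must have $\ell=6$ and $10\le n\le12$, and so $f=1$. We rule out these three cases.

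Let $t=4.75$, $4.89$, $5.1$ for $n=10$, $11$, $12$, respectively. By \eqref{table}, $\lambda>t$. For each component put $\gamma=m/(t-3)-\sigma$. Then
\begin{equation}\label{gamma}
\sum\gamma<\frac{n-1}{t-3}-t<\begin{cases}0.41&\text{if }n\le11,\\0.14&\text{if }n=12.\end{cases}
\end{equation}
The full component has $\gamma\ge0$ and $\sigma\le4$. So the other components have total $\sigma$ greater than $3/4$. As a one-vertex component has $\sigma\le1/\lambda$, they contain at least two vertices in all. Each of them has $m\le n-5$. Since defects are at most $1$ when $\ell=6$, Lemmas \ref{sparse} and \ref{notfull} show that each satisfies one of
\[\sigma\le\frac mt,\qquad\sigma\le\frac{2m-2}{t-1},\qquad\sigma\le\frac3{t-2}+(m-3)\Bigl(\frac1t+\frac1{t-2}\Bigr).\]
The first bound gives $\gamma\ge0.28m$. Each of the other two gives $\gamma>0.48$ if $n\le11$, and $\gamma>0.28$ if $n=12$. In all cases this contradicts \eqref{gamma}.
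\end{proof}

\section{Proofs of Theorems \ref{even}, \ref{pair} and \ref{odd}}\label{proofs}

Some component of $H$ is heavy, and one of Lemmas \ref{sparse}, \ref{large}, \ref{notfull} and \ref{full} applies to it. Hence $G\cong F$ or $G\cong S$, or else $\ell$ is odd, $\mathcal C=\{C_\ell\}$ and $G\cong T_2(n)$. Each of these graphs is $\mathcal C$-free in the case where it appears. So it only remains to compare their spectral radii.

\medskip\noindent\textbf{Proof of Theorems \ref{even} and \ref{pair}.}
The only candidates are $F$ and $S$, and Lemma \ref{compare}(b) decides between them.\qed

\medskip\noindent\textbf{Proof of Theorem \ref{odd}.}
If $n<3k$, then $\lambda(S)<\lambda(F)$ and $\lambda(T_2(n))\le n/2\le2k-1<\lambda(F)$. If $n\ge3k$, then $\lambda(F)<\lambda(S)$, which leaves $S$ and $T_2(n)$.\qed

\medskip\noindent\textbf{Proof of Corollary \ref{consec}.}
We have $k\le\frac{3-\sqrt5}4n$, so $n>5k$ and $n^2/4-3kn/2+k^2\ge0$. For $t=\lambda(T_2(n))=\sqrt{\lfloor n^2/4\rfloor}$, it follows that
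\[t(t-k+1)-k(n-k)\ge\frac n2-\frac14>\theta(t).\]
Lemmas \ref{radii} and \ref{compare}(b) give $\lambda(F)<\lambda(S)<t$. By Theorems \ref{even} and \ref{odd}, no $C_\ell$-free graph on $n$ vertices has spectral radius greater than $t$.\qed

\end{document}
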